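\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\ed}{\mathrm{e.d.}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Effective good divisibility via layers of descents]
{Effective good divisibility of rational homogeneous varieties via layers of descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Li and Liu that determines the effective good divisibility of rational homogeneous varieties. It covers all Lie types and needs no computer calculation.
\end{abstract}

\maketitle

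\section{Introduction}

The \textit{effective good divisibility} $\ed(X)$ of a complex projective manifold $X$ is the largest integer $s$ such that two nonzero effective classes of total codimension at most $s$ always have a nonzero product. The definition is due to Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS20}, following work of Pan \cite{Pan}. Naldi and Occhetta \cite{NaOc} found its value for complex Grassmannians. Rational homogeneous varieties of classical type were treated independently in \cite{MOS22} and by Hu, Li and Liu \cite{HLL}, who also settled the exceptional types with the help of a computer. Our purpose is to prove the complete result in an elementary way.

Let $G$ be a simple complex algebraic group with Dynkin diagram $\D$ and Coxeter number $h$. The set $\Delta$ of nodes is numbered as in \cite{Bour,Hump}. A proper parabolic subgroup $P$ containing a fixed Borel subgroup $B$ corresponds to a subset $\Delta_P\subsetneq\Delta$. We write $P_m$ for the subgroup corresponding to $\Delta\setminus\{m\}$, and $\D(m)$ for the Grassmannian $G/P_m$.

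\begin{thm}[\cite{HLL}]\label{main1}
The values of $\ed(\D(m))$ are those of Table \ref{tabed}.
\end{thm}

\begin{table}[ht]
\caption{The numbers $\ed(\D(m))$}\label{tabed}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l||c|l|}
\hline
$\D$ & $\ed(\D(m))$ & $\D$ & $\ed(\D(m))$ for $m=1,2,\dots$\\ \hline
$\mathrm A_n$ & $n$ & $\mathrm G_2$ & $5,5$\\
$\mathrm B_n$ & $2n-1$ & $\mathrm F_4$ & $12,14,14,12$\\
$\mathrm C_n$ & $2n-1$ & $\mathrm E_6$ & $12,14,14,15,14,12$\\
$\mathrm D_{n+1}$ & $2n-1$ if $m=1,n,n+1$ & $\mathrm E_7$ & $22,23,24,25,25,23,19$\\
 & $2n$ if $2\le m<n$ & $\mathrm E_8$ & $46,50,50,51,50,48,45,40$\\ \hline
\end{tabular}
\end{table}

\begin{thm}[\cite{HLL}]\label{main2}
In every type, $\ed(G/P)=\min_{m\in\Delta\setminus\Delta_P}\ed(\D(m))$.
\end{thm}

The idea of the proof is the following. A vanishing product $[X_u]\cup[X_v]$ of Schubert classes of least degree involves Weyl group elements with a single left descent. From such an element $u$ we repeatedly remove all left descents at once. This cuts a reduced word for $u$ into a number $d(u)$ of \textit{layers}, and a classical reduced word for the longest element shows that
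\[
d(u)+d(v)\ge h .
\]
Since layers are nonempty, $\ed(G/P)\ge h-1$ in all types. This is sharp in types A, B, C and G, and type D needs only one more observation. In types E and F, a linear inequality between consecutive layers forces many layers to have more than one element. This reduces the problem to the case where the descent of $u$ is the last node of the diagram, and there the answer is given by heights of roots.

\begin{remark}
For classical types, the proof in \cite{HLL} uses $k$-strict partitions, quadratic estimates and quantum cohomology, and the proof in \cite{MOS22} is an induction on the rank whose initial cases are checked by enumeration. For types E and F, the lower bounds in \cite{HLL} come from a computer search through the Bruhat order, apart from some cases read off Hasse diagrams. We use none of these. Our only numerical input is Table \ref{tabblocks}, which is obtained by inspecting the standard lists of positive roots.

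Several ingredients are borrowed. The reduction of Bruhat comparisons to elements with one left and one right descent is familiar from \cite{LaSc,GeKi}. It was noticed in \cite[Section 4]{HLL} that the elements $u$ found there have this form, and those examples led us to single out the last node. The layers are an analogue of the Cartier--Foata normal form \cite{CaFo}, and we study them through the numbers game of Mozes \cite{Moz}. One step in type $\mathrm E_8$ is a star operation of Kazhdan and Lusztig \cite{KaLu}. The upper bounds in classical types are those of \cite[Section 3.1]{MOS22}. What we add is the lower bound by layers (Propositions \ref{propcox}, \ref{propE} and \ref{propF}).
\end{remark}

For completeness we also derive the principal application. Its proof is not new.

\begin{thm}[\cite{HLL,MOS22}]\label{main3}
Suppose that $G$ is of classical type. A connected complex projective manifold $M$ with $\ed(M)>\ed(G/P)$ has no nonconstant morphism to $G/P$.
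\end{thm}

Section 2 translates the problem into the Weyl group and proves Theorem \ref{main2}. Section 3 introduces layers and proves Theorem \ref{main1} for classical types. The exceptional types occupy section 4, and Theorem \ref{main3} is proved in section 5.

\section{Reduction to Grassmannians}

\subsection{Schubert classes and the Bruhat order}
Let $W$ be the Weyl group, with simple roots $\alpha_j$, simple reflections $s_j$, length function $\ell$, Bruhat order $\le$ and longest element $w_0$. Multiplication by $w_0$ reverses the order. Define $j^*$ by $s_{j^*}=w_0s_jw_0$, and let $\Des(u)=\{j\mid s_ju<u\}$ be the set of (left) descents of $u$. Let $W_P$ be the subgroup generated by the $s_j$ with $j\in\Delta_P$, and let $W^P$ be the set of shortest elements of the cosets $zW_P$. For $P=P_m$ we write $W_m$ and $W^m$, and $\pi_m(z)$ denotes the shortest element of $zW_m$. Each $u\in W^P$ indexes a Schubert class $[X_u]\in H^{2\ell(u)}(G/P)$.

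We use the following standard facts.
\begin{enumerate}
\item[(A)] The effective classes of $G/P$ are the nonnegative combinations of Schubert classes, and they are closed under products. For $u,v\in W^P$ we have $[X_u]\cup[X_v]\ne0$ if and only if $u\le w_0v$. See \cite[Section 1.3]{Brion} and the summary in \cite[Section 2.3]{MOS22}.
\item[(B)] Deodhar's criterion \cite[Theorem 2.6.1]{BjBr}: for $x\in W^P$ and $z\in W$, we have $x\le z$ if and only if $\pi_m(x)\le\pi_m(z)$ for all $m\in\Delta\setminus\Delta_P$.
\item[(C)] The lifting property \cite[Proposition 2.2.7]{BjBr}: if $x\le z$ and $j\in\Des(z)\setminus\Des(x)$, then $x\le s_jz$.
\item[(D)] Color the nodes of $\D$ with two colors so that adjacent nodes differ, and let $c_+$, $c_-$ be the products of the simple reflections of each color. Both alternating products $c_+c_-c_+\cdots$ and $c_-c_+c_-\cdots$ with $h$ factors are reduced expressions of $w_0$. See \cite[Ch.~V, \S6, Exercise 2]{Bour} or \cite[Lemma 2.1]{FoZe}.
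\end{enumerate}

\begin{defn}
A pair $(u,v)$ of elements of $W$ is \textit{null} if $u\not\le w_0v$. Its \textit{degree} is $\ell(u)+\ell(v)$. We denote by $L(m)$ the least degree of a null pair in $W^m$.
\end{defn}

Being null is symmetric in $u$ and $v$, and neither member of a null pair is the identity. By (A), the least degree of a null pair in $W^P$ is $\ed(G/P)+1$. In particular $\ed(\D(m))=L(m)-1$.

\subsection{Proof of Theorem \ref{main2}}
For $m\notin\Delta_P$ we have $W^m\subseteq W^P$, so $\ed(G/P)\le\ed(\D(m))$. Conversely, let $(u,v)$ be a null pair in $W^P$. By (B) there is an $m\notin\Delta_P$ with
\[
\pi_m(u)\not\le\pi_m(w_0v)=\pi_m(w_0\pi_m(v)).
\]
By (B) for $P_m$, the pair $(\pi_m(u),\pi_m(v))$ is null. Its degree is at most that of $(u,v)$. \qed

\subsection{Null pairs of least degree}
We say that a null pair $(u,v)$ has \textit{type} $(i,m)$ if $u,v\in W^m$, $\Des(u)=\{i\}$ and $\Des(v)=\{i^*\}$. Let $L(i,m)$ be the infimum of the degrees of such pairs.

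\begin{lemma}\label{lemtype}
Every null pair $(u,v)$ in $W^m$ of degree $L(m)$ has type $(i,m)$ for some $i$. Hence $L(m)=\min_iL(i,m)$.
\end{lemma}

\begin{proof}
Inversion preserves the Bruhat order, so (B) has a mirror image for the cosets $W_iz$. Note that $W_iw_0v=w_0W_{i^*}v$. The preceding argument, with $P=B$, therefore gives a node $i$ such that the shortest elements $u'\in W_iu$ and $v'\in W_{i^*}v$ form a null pair. They are final segments of reduced words for $u$ and $v$, so they lie in $W^m$. By minimality $u'=u$ and $v'=v$.
\end{proof}

The numbers $L(i,m)$ are invariant under automorphisms of the Coxeter graph. Moreover $L(i,m)=L(m,i)$, by the map $(u,v)\mapsto(u^{-1},w_0v^{-1}w_0)$.

\section{Layers and Grassmannians of classical type}

\subsection{Layers}
Let $u\in W^m$ have a single descent $i$. Put
\[
u_1=u,\qquad J_t=\Des(u_t),\qquad u_{t+1}=\Big(\prod_{j\in J_t}s_j\Big)u_t .
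\]
We check that each $J_t$ has only one color, so that the factors of the product commute. Let $\rho$ be the sum of the fundamental weights, and set
\[
x_t(j)=\langle u_t\rho,\alpha_j^\vee\rangle,\qquad y_t(j)=\max\{0,-x_t(j)\},\qquad y_0(j)=0 .
\]
Then $j\in J_t$ if and only if $y_t(j)>0$. For adjacent nodes $k\sim j$ let $\nu_{jk}=-\langle\alpha_k,\alpha_j^\vee\rangle>0$. If $J_t$ has only one color, then $u_{t+1}\rho=u_t\rho+\sum_ky_t(k)\alpha_k$, that is,
\[
x_{t+1}(j)=\begin{cases}
|x_t(j)| & \text{if $j$ has that color},\\
x_t(j)-\sum_{k\sim j}\nu_{jk}\,y_t(k) & \text{otherwise}.
\end{cases}
\]
Thus all nodes of $J_{t+1}$ have the other color, and the colors alternate. For $j\in J_{t+1}$ we have $x_t(j)=|x_{t-1}(j)|\ge y_{t-1}(j)$ if $t\ge2$, and $x_t(j)>0=y_0(j)$ if $t=1$. This gives our basic inequality:
\begin{equation}\label{basic}
y_{t+1}(j)+y_{t-1}(j)\le\sum_{k\sim j}\nu_{jk}\,y_t(k)\qquad\text{for }t\ge1,\ j\in J_{t+1}.
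\end{equation}
In particular, every node of $J_{t+1}$ has a neighbor in $J_t$.

\begin{defn}
The nonempty sets $J_1,\dots,J_d$ are the \textit{layers} of $u$, and $d(u)=d$ is their number.
\end{defn}

Writing the layers one after another gives a reduced word for $u$. Hence
\[
\ell(u)=\#J_1+\dots+\#J_d\ge d,\qquad J_1=\{i\},\qquad J_d=\{m\}.
\]

\begin{prop}\label{propcox}
A null pair $(u,v)$ of type $(i,m)$ satisfies $d(u)+d(v)\ge h$. Consequently $L(m)\ge h$ in every Lie type.
\end{prop}

\begin{proof}
Suppose that $d(u)+d(v)<h$. The layered words for $u$ and $v$ are subwords of alternating products $\bar u$ and $\bar v$ of $c_+$ and $c_-$, with $d(u)$ and $d(v)$ factors respectively. These products are reduced by (D), so $u\le\bar u$ and $v\le\bar v$. One of the two expressions of $w_0$ in (D) ends with $\bar v^{-1}$. Hence $w_0\bar v$ is a reduced alternating product with $h-d(v)>d(u)$ factors, and it contains $\bar u$ as a subword. Then $u\le\bar u\le w_0\bar v\le w_0v$, a contradiction. The last assertion follows from Lemma \ref{lemtype}.
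\end{proof}

\subsection{Proof of Theorem \ref{main1} for classical types}
We have $h=n+1$ for $\mathrm A_n$, and $h=2n$ for $\mathrm B_n$, $\mathrm C_n$ and $\mathrm D_{n+1}$. So we must show that $L(m)=h+1$ for $\mathrm D_{n+1}(m)$ with $2\le m<n$, and that $L(m)=h$ otherwise.

(i) Lower bounds. By Proposition \ref{propcox}, it remains to exclude a null pair $(u,v)$ of type $(i,m)$ and degree $2n$ for $\mathrm D_{n+1}$ with $2\le m<n$. All layers of $u$ and $v$ would be singletons. Let $\{j_1\},\dots,\{j_d\}$ be those of $u$. The nodes $j_t$ and $j_{t+1}$ are adjacent. Also $j_{t+2}\ne j_t$, since otherwise the braid relation makes $j_{t+1}$ a descent of $u_t$. So $j_1,\dots,j_d$ is a path without repetition in the tree $\D$, ending at $m$. Such a path has at most $n-1$ nodes. The same holds for $v$, so the degree is at most $2n-2$, a contradiction.

(ii) Upper bounds, following \cite{MOS22}. The quadric $\mathrm D_{n+1}(1)$ contains two disjoint linear spaces of codimension $n$, so $L(1)\le2n$. The varieties $\mathrm D_{n+1}(n)$ and $\mathrm D_{n+1}(n+1)$ are isomorphic to $\mathrm B_n(n)$. In the remaining cases $\D(m)$ parametrizes (isotropic) linear spaces $\Sigma\cong\mathbb P^{m-1}$ in $\D(1)\subseteq\mathbb P(V)$, where $V$ is the standard representation. Choose a hyperplane $H$ containing one of them, and a point $p\in\D(1)\setminus H$. The loci $\{\Sigma\ni p\}$ and $\{\Sigma\subseteq H\}$ are nonempty and disjoint. The first has codimension $\dim\D(1)-(m-1)$ by homogeneity, and the second has codimension at most $m$. Hence $L(m)\le\dim\D(1)+1$. This is $h$ in types A, B, C, and $h+1$ in type D. \qed

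\section{Grassmannians of exceptional type}

In type $\mathrm G_2$ we have $5=h-1\le\ed(\D(m))\le\dim\D(m)=5$. From now on $\D$ is $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ or $\mathrm F_4$, so that $h=12,18,30$ or $12$, and $n$ is the rank. We first compute $L(n,m)$, and then bound $L(i,m)$ for the other nodes $i$.

\subsection{The last node}
Let $\omega$ be the $n$-th fundamental weight and $\Omega=W\omega$. In types $\mathrm E_6$ and $\mathrm E_7$ the weight $\omega$ is minuscule. In type $\mathrm E_8$ the orbit $\Omega$ consists of all roots, and in type $\mathrm F_4$ of the short roots. In each case
\begin{equation}\label{small}
\langle\mu,\alpha^\vee\rangle\in\{0,\pm1\}\qquad\text{for all $\mu\in\Omega$ and all roots $\alpha\ne\pm\mu$.}
\end{equation}
We carry the length and the Bruhat order from $W^n$ to $\Omega$ by $z\mapsto z\omega$. The order is generated by the relations $\mu<s_\alpha\mu$, where $\alpha$ is a positive root with $\langle\mu,\alpha^\vee\rangle>0$. By \eqref{small}, each letter of a reduced word subtracts one simple root, except in a step from $\alpha_j$ to $-\alpha_j$. Hence $\ell(\mu)$ is the height of $\omega-\mu$, diminished by $1$ if $\mu$ is a negative root. The greatest length is $N=16,27,57$ or $15$ respectively.

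Fix $m$. The \textit{level} $\lev(\mu)$ is the coefficient of $\alpha_m$ in $\omega-\mu$. In types $\mathrm E_8$ and $\mathrm F_4$, the roots in $\Omega$ not involving $\alpha_m$ form one level, which we call \textit{special}. A \textit{block} is a $W_m$-orbit in $\Omega$. It lies in one level. Blocks correspond to double cosets $W_mzW_n$, and so to $P_m$-orbits in $G/P_n$. Write $C\le C'$ if some element of the block $C$ is less than or equal to some element of $C'$. This is the closure order on $P_m$-orbits, so it is transitive.

\begin{lemma}\label{lemblocks}
A nonspecial level is a single block. The special level has one block for each component of $\Delta\setminus\{m\}$ whose root system meets $\Omega$. We have $C\le C'$ if and only if $C=C'$ or $\lev(C)<\lev(C')$.
\end{lemma}

\begin{proof}
Let $R_m$ be the root system with simple roots $\alpha_j$, $j\ne m$. Every block contains an $R_m$-dominant weight. In a nonspecial level, this weight pairs to $0$ or $1$ with all positive coroots of $R_m$, by \eqref{small}. A weight of $R_m$ with this property is determined by its class modulo the root lattice \cite[\S13, Exercise 13]{Hump}. Weights of equal level differ by an element of that lattice, so the first assertion follows. The second holds because roots of equal length in an irreducible root system are conjugate.

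A generating relation $\mu<s_\alpha\mu$ raises the level unless $s_\alpha\in W_m$. This proves ``only if''. For the converse, note that no level is skipped: a simple reflection changes the level by at most one, unless it exchanges $\pm\alpha_m$, between which lies the special level. So we may assume that $\lev(C')=\lev(C)+1$. Suppose that the level of $C'$ is not special, so that $\alpha_m\notin C$. The $R_m$-antidominant weight $\mu\in C$ is not the lowest weight of $\Omega$, so $\langle\mu,\alpha_m^\vee\rangle=1$. Then $\mu<\mu-\alpha_m\in C'$. If the level of $C'$ is special, then in the same way its $R_m$-dominant weight $\mu'$ satisfies $\mu'>\mu'+\alpha_m\in C$.
\end{proof}

A null pair $(u,v)$ has type $(n,m)$ exactly when $u^{-1}$ is the shortest element of its double coset in $W_m\backslash W/W_n$ and $(w_0v)^{-1}$ is the longest element of its own. So null pairs of type $(n,m)$ correspond to pairs of blocks $C\not\le C'$, with $\ell(u)=\min_C\ell$ and $\ell(v)=N-\max_{C'}\ell$. By Lemma \ref{lemblocks},
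\begin{equation}\label{overlap}
L(n,m)=N-\max\big\{\max\nolimits_{C'}\ell-\min\nolimits_C\ell\ \big|\ C\ne C',\ \lev(C')\le\lev(C)\big\}.
\end{equation}

Table \ref{tabblocks} lists the intervals $[\min_C\ell,\max_C\ell]$ by increasing level, together with the value of \eqref{overlap}. For $\mathrm E_8$ and $\mathrm F_4$ each row stops at the special level, shown in braces. The rest of the row follows from the symmetry $\mu\mapsto-\mu$, which replaces $[p,q]$ by $[N-q,N-p]$.

To obtain an entry, one looks up in \cite[Plates VI--VIII]{Bour} the least and the greatest height of a root $\beta$ with a given coefficient of $\alpha_m$. For $\mathrm E_8$ and $\mathrm F_4$, $\beta$ runs over $\Omega$, and a positive $\beta$ has length $29-\operatorname{ht}\beta$ and $8-\operatorname{ht}\beta$ respectively. For $\mathrm E_6$ and $\mathrm E_7$, $\beta$ runs over the roots of $\mathrm E_{n+1}$ in which $\alpha_{n+1}$ has coefficient $1$. These correspond to the weights $\mu\in\Omega$ by $\omega-\mu=\beta-\alpha_{n+1}$, so that $\ell(\mu)=\operatorname{ht}\beta-1$.

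\begin{table}[ht]
\caption{Lengths in the blocks of $\Omega$}\label{tabblocks}
\footnotesize
\renewcommand{\arraystretch}{1.12}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|l|c|}
\hline
$\D$ & $m$ & intervals & $L(n,m)$\\ \hline
$\mathrm E_6$ &1& $[0,8]\,[5,15]\,[16,16]$ &13\\
$N=16$ &2& $[0,5]\,[4,12]\,[11,16]$ &15\\
&3& $[0,4]\,[4,9]\,[8,14]\,[15,16]$ &15\\
&4& $[0,2]\,[3,6]\,[6,10]\,[10,13]\,[14,16]$ &16\\
&5& $[0,1]\,[2,8]\,[7,12]\,[12,16]$ &15\\
&6& $[0,0]\,[1,11]\,[8,16]$ &13\\ \hline
$\mathrm E_7$ &1& $[0,10]\,[6,21]\,[17,27]$ &23\\
$N=27$ &2& $[0,6]\,[5,15]\,[12,22]\,[21,27]$ &24\\
&3& $[0,5]\,[5,11]\,[9,18]\,[16,22]\,[22,27]$ &25\\
&4& $[0,3]\,[4,7]\,[7,12]\,[11,16]\,[15,20]\,[20,23]\,[24,27]$ &26\\
&5& $[0,2]\,[3,9]\,[8,14]\,[13,19]\,[18,24]\,[25,27]$ &26\\
&6& $[0,1]\,[2,12]\,[9,18]\,[15,25]\,[26,27]$ &24\\
&7& $[0,0]\,[1,17]\,[10,26]\,[27,27]$ &20\\ \hline
$\mathrm E_8$ &1& $[0,12]\,[7,28]\ \{[18,39]\}$ &47\\
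$N=57$ &2& $[0,7]\,[6,18]\,[13,28]\ \{[22,35]\}$ &51\\
&3& $[0,6]\,[6,13]\,[10,22]\,[17,28]\ \{[23,34]\,[28,29]\}$ &51\\
&4& $[0,4]\,[5,8]\,[8,14]\,[12,19]\,[16,24]\,[21,28]\ \{[25,32]\,[27,30]\,[28,29]\}$ &52\\
&5& $[0,3]\,[4,10]\,[9,16]\,[14,22]\,[19,28]\ \{[25,32]\,[26,31]\}$ &51\\
&6& $[0,2]\,[3,13]\,[10,20]\,[16,28]\ \{[22,35]\,[27,30]\}$ &49\\
&7& $[0,1]\,[2,18]\,[11,28]\ \{[18,39]\,[28,29]\}$ &46\\
&8& $[0,0]\,[1,28]\ \{[12,45]\}$ &41\\ \hline
$\mathrm F_4$ &1& $[0,5]\ \{[4,11]\}$ &14\\
$N=15$ &2& $[0,2]\,[3,6]\ \{[6,9]\}$ &15\\
&3& $[0,1]\,[2,4]\,[4,7]\ \{[7,8]\}$ &15\\
&4& $[0,0]\,[1,7]\ \{[5,10]\}$ &13\\ \hline
\end{tabular}
\end{table}

\begin{example}
Take $\mathrm E_8$ and $m=7$. The roots in which $\alpha_7$ has coefficient $3$, $2$ and $1$ have heights $28$ to $29$, $11$ to $27$, and $1$ to $18$. This gives $[0,1]$, $[2,18]$ and $[11,28]$. The special level consists of root systems $\mathrm E_6$ and $\mathrm A_1$, whose highest roots have heights $11$ and $1$. This gives $[18,39]$ and $[28,29]$. The maximum in \eqref{overlap} is $39-28=11$, so $L(8,7)=57-11=46$.
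\end{example}

\subsection{Layers in type E}
Here all $\nu_{jk}$ equal $1$. The branch node is $4$, and its neighbors are $2,3,5$. Let $|j|$ be the distance from $j$ to $4$. For $j\ne4$, let $j^-$ and $j^+$ be the neighbors of $j$ at distance $|j|-1$ and $|j|+1$ from $4$. If $j^+$ does not exist, we read $y_t(j^+)$ as $0$.

\begin{prop}\label{propE}
Let $u\in W^m$ have the single descent $i$ and the layers $J_1,\dots,J_d$. Then
\[
\ell(u)\ge2d-2-|i|-|m|+\varepsilon+\varepsilon',
\]
where $\varepsilon=1$ if $d\ge|i|+|m|+8$, and $\varepsilon'=1$ if $i=7$ and $8\in J_2$; each is $0$ otherwise.
\end{prop}

\begin{proof}
Put $a=|m|$ and $b=|i|$. As the colors alternate, $d=a+b+1+2g$ for an integer $g$, and $\varepsilon=1$ means $g\ge4$. The claim reads
\[
\ell(u)-d\ge2g-1+\varepsilon+\varepsilon'.
\]
This is clear for $g\le0$, so let $g\ge1$. Call the $2g-1$ layers $J_{b+2},J_{b+3},\dots,J_{b+2g}$ the \textit{middle} layers. We will show that their average size is at least $2$, and is greater than $2$ if $g\ge4$. We will also show that $6\in J_2$ if $i=7$. Since $J_2$ is then not a middle layer, these statements prove the claim.

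\textit{Step 1.} We have
\begin{equation}\label{inward}
y_t(j)\le y_{t-1}(j^-)\qquad\text{for $j\ne4$, $t\ge1$ and $t+|j|>b+1$.}
\end{equation}
Indeed, we may assume $j\in J_t$, which forces $t\ge2$. Then \eqref{basic} and induction on $t$ give
$y_t(j)-y_{t-1}(j^-)\le y_{t-1}(j^+)-y_{t-2}(j)\le0$.

\textit{Step 2.} Starting from $m\in J_d$ and applying \eqref{inward} $a$ times, we find $4\in J_{b+2g+1}$. Whenever $4\in J_{t+1}$ and $t>b$, the inequalities \eqref{inward} and \eqref{basic} give
\[
\max\{y_t(2),y_t(3),y_t(5)\}\le y_{t-1}(4)<y_t(2)+y_t(3)+y_t(5).
\]
So $J_t$ contains at least two of $2,3,5$, and $4\in J_{t-1}$. It follows that $4$ belongs to $J_{b+1},J_{b+3},\dots,J_{b+2g+1}$, and that each of the $g$ layers between these contains at least two of $2,3,5$. We call the latter the \textit{side} layers. If $i=7$, then $4\in J_4$. Since every node of a layer after the first has a neighbor in the preceding layer, this forces $6\in J_2$.

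\textit{Step 3.} Let $J_t$ be a middle layer that is not a side layer, so that $J_{t-1}$ and $J_{t+1}$ are side layers. We claim that
\begin{equation}\label{outward}
J_{t-1}=\{p,q\}\quad\Longrightarrow\quad y_{t+1}(p)\le y_t(p^+).
\end{equation}
Indeed, \eqref{basic} and \eqref{inward} give $y_t(4)\le y_{t-1}(p)+y_{t-1}(q)-y_{t-2}(4)\le y_{t-1}(p)$. If $p\in J_{t+1}$, then \eqref{basic} gives $y_{t+1}(p)\le y_t(p^+)+y_t(4)-y_{t-1}(p)\le y_t(p^+)$.

Now suppose that $J_t=\{4\}$. The layers $J_{t-1}$ and $J_{t+1}$ share one of $2,3,5$, so $\#J_{t-1}\ge3$ by \eqref{outward}. Also $\#J_{t+1}\ge3$. Otherwise $J_{t+1}=\{p,q\}$, where $\{p,q,r\}=\{2,3,5\}$, and \eqref{basic} gives
\begin{align*}
y_{t+2}(4)+y_t(4)&\le y_{t+1}(p)+y_{t+1}(q)\le2y_t(4)-y_{t-1}(p)-y_{t-1}(q),\\
y_t(4)+y_{t-2}(4)&\le y_{t-1}(p)+y_{t-1}(q)+y_{t-1}(r).
\end{align*}
Adding and using \eqref{inward}, we get $y_{t+2}(4)\le y_{t-1}(r)-y_{t-2}(4)\le0$, although $4\in J_{t+2}$.

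Thus every middle layer of size $1$ lies between two middle layers of size at least $3$. If there are $k\ge1$ of the former, there are at least $k+1$ of the latter. So the average size is at least $2$, with equality only if all middle layers have size $2$.

\textit{Step 4.} Suppose that all middle layers have size $2$. We must show that $g\le3$. Each side layer is $\{2,3,5\}$ with one node omitted. By \eqref{outward}, the end node $2$ does not lie in two successive side layers. Furthermore, no node $p$ lies in three successive side layers $J_{t-1},J_{t+1},J_{t+3}$. For then $p^+\in J_{t+2}$ by \eqref{outward}, while \eqref{basic} and \eqref{outward} give
\[
y_{t+2}(p^+)+y_t(p^+)\le y_{t+1}(p)\le y_t(p^+).
\]
Hence any three successive side layers omit three different nodes, and the second of them omits $2$. If $g\ge4$, then the second and third side layers both omit $2$, a contradiction.
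\end{proof}

\subsection{Layers in type F}

\begin{prop}\label{propF}
In type $\mathrm F_4$, let $i,m\in\{2,3\}$ and let $u\in W^m$ have the single descent $i$. Then $\ell(u)\ge\frac32(d(u)-1)$.
\end{prop}

\begin{proof}
Put $d=d(u)$. Let $\{p,q\}=\{2,3\}$, in either order, and let $p^+$ be the end node adjacent to $p$. Since $p^+\notin J_1$, \eqref{basic} gives $y_t(p^+)\le y_{t-1}(p)$ for all $t\ge1$. Then \eqref{basic} at $p$ gives $y_{t+1}(p)\le\nu_{pq}\,y_t(q)$ for all $t\ge1$. Working back from $J_d=\{m\}$, we see that the layers contain $2$ and $3$ alternately.

Suppose that $J_t=\{p\}$ and $J_{t+1}=\{q\}$ with $2\le t\le d-2$. As $\nu_{pq}\nu_{qp}=2$, we obtain
\[
y_{t+2}(p)+y_t(p)\le\nu_{pq}\,y_{t+1}(q)\le2y_t(p)-\nu_{pq}\,y_{t-1}(q)\le y_t(p),
\]
although $p\in J_{t+2}$. So no two consecutive layers among $J_2,\dots,J_{d-1}$ are singletons, and $\ell(u)\ge d+(d-3)/2$.
\end{proof}

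\subsection{Proof of Theorem \ref{main1} for types E and F}\mbox{}

(i) Type $\mathrm F_4$. Table \ref{tabblocks} and the symmetries of $L(i,m)$ give $L(1,1)=L(4,4)=13$ and $L(1,4)=L(4,1)=14$, and $L(i,m)=15$ when exactly one of $i,m$ is an end node. For $i,m\in\{2,3\}$, Propositions \ref{propcox} and \ref{propF} give $L(i,m)\ge\frac32(12-2)=15$. By Lemma \ref{lemtype}, $L(m)=13,15,15,13$ for $m=1,2,3,4$.

In type E, the entries of Table \ref{tabed} are the numbers $L(n,m)-1$, so it remains to prove $L(m)\ge L(n,m)$. Take a null pair $(u,v)$ in $W^m$ of degree $L(m)$, and let $(i,m)$ be its type. We may assume $i\ne n$. Since $|i^*|=|i|$, Propositions \ref{propcox} and \ref{propE} give
\begin{equation}\label{final}
L(m)+2|m|\ge2h-4-2|i|+e,
\end{equation}
where $e\ge0$ is the sum of the terms $\varepsilon,\varepsilon'$ for $u$ and for $v$. On the other hand, Table \ref{tabblocks} shows that $L(n,m)+2|m|$ is at most $17$, $28$ and $53$ in types $\mathrm E_6$, $\mathrm E_7$ and $\mathrm E_8$ respectively. It suffices that the right side of \eqref{final} reaches this bound.

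(ii) Type $\mathrm E_6$. If $i=1$, then $L(m)=L(1,m)=L(6,m^*)=L(6,m)$ by the diagram automorphism and Table \ref{tabblocks}. Otherwise $|i|\le1$, and the right side of \eqref{final} is at least $18$.

(iii) Type $\mathrm E_7$. Here $|i|\le2$, and the right side is at least $28$.

(iv) Type $\mathrm E_8$. One of $u,v$ has at least $15\ge|i|+|m|+8$ layers, so $e\ge1$. If $|i|\le2$, the right side is at least $53$. If $i=7$ and the second layers of $u$ and $v$ both contain $8$, then $e\ge3$ and the right side is again at least $53$.

Since $w_0$ is central, we may exchange $u$ and $v$. So the only case left is that $i=7$ and $8\notin\Des(s_7u)$. Then neither $7$ nor $8$ is a descent of $s_7u$, whence $u<s_8u<s_7s_8u$. Consider the pair $(s_8u,s_7v)$, which has degree $L(m)$. Clearly $s_7v\in W^m$. Also $s_8u\in W^m$: otherwise the exchange property gives $s_8u=us_j$ for some $j$, and $7$ would be a descent of $s_8u$. The pair is null, because $s_8u\le w_0s_7v=s_7w_0v$ would imply $u<s_8u\le w_0v$ by (C). By Lemma \ref{lemtype} it has type $(8,m)$, and so $L(m)\ge L(8,m)$. \qed

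\section{Morphisms to varieties of classical type}

We follow the argument of Tango \cite{Tango}, as extended in \cite{NaOc,MOS22,HLL}.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\varphi:M\to G/P$ be a morphism. By Kleiman's transversality theorem, $\varphi^*$ preserves effective classes. Assume first that $P=P_m$, so that $\ed(M)\ge L(m)$, and suppose that $\varphi$ is not constant.

If the target is the quadric $\mathrm D_{n+1}(1)$, then the pullback $\eta$ of the hyperplane class is nonzero. Its powers are effective, so $\eta^{2n}\ne0$. Thus $\varphi$ is surjective and $\varphi^*$ is injective. Pulling back a vanishing product of degree $L(1)$ contradicts $\ed(M)\ge L(1)$.

In the other cases, we regard the spinor varieties as $\mathrm B_n(n)$ and use the tautological sequence $0\to\mathcal S\to V\otimes\mathcal O\to\mathcal Q\to0$. The bundles $\mathcal S^\vee$ and $\mathcal Q$ are globally generated, so their Chern classes are effective. Let $c_p(\varphi^*\mathcal S^\vee)$ and $c_q(\varphi^*\mathcal Q)$ be the highest nonzero Chern classes of the pullbacks. Then $p>0$ because $\det\mathcal S^\vee$ is ample, so the product of these two classes vanishes by the Whitney formula. In types A and C we have $p+q\le\dim V=L(m)$. In types B and D a nonisotropic vector gives a nowhere vanishing section of $\mathcal Q$, so $p+q\le\dim V-1=L(m)$. This again contradicts $\ed(M)\ge L(m)$.

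For general $P$, Theorem \ref{main2} provides $m\notin\Delta_P$ with $\ed(\D(m))=\ed(G/P)$. By the above, $\varphi(M)$ lies in a fiber of $G/P\to\D(m)$. This fiber is a product of rational homogeneous varieties of classical type with Coxeter numbers less than $h$. By Theorems \ref{main1} and \ref{main2}, each factor has effective good divisibility at most $h-1\le\ed(G/P)$. Induction on the rank completes the proof.
\end{proof}

\end{document}
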